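# THE NIL-TERM IN THE ALGEBRAIC $K$-THEORY OF SPACES AND THE COKERNEL OF $J$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Klein and Williams identified the nil-terms of Waldhausen's $A$-theory with the reduced $K$-theory of nilpotent endomorphisms. We evaluate this $K$-theory for a point, at all primes and in all degrees, in terms of the cokernel of $J$. For any connected space we evaluate it relative to the linear nil-term. It follows that the nil-term of every such space has infinitely generated homotopy in every degree $\ge 2$.

## 1. Introduction

The fundamental theorem of [H₊] splits two equivalent "nil-terms" $N_\pm A^{fd}(X)$ off $A^{fd}(X\times S^1)$. For a connected based space $X$, Klein and Williams [KW] proved that
$$\widetilde K^{fd}(\mathrm{nil}(X))\simeq \Omega N_+A^{fd}(X),$$
where the left side is the reduced $K$-theory of equivariant spaces with a homotopically nilpotent endomorphism. This compares one $K$-theory with another. Our aim is to evaluate both.

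Let $c$ be the *cokernel of $J$ spectrum*, defined as $\tau_{\ge2}$ of the homotopy fiber of $\mathbb S\to L_{KU}\mathbb S$. Its homotopy groups are finite [Bo], so it is the wedge of its $p$-primary parts $c_p$.

For a spectrum $E$ and a space $B$, write $E^B=F(B_+,E)$. The surjections $\mathbb Z\to\mathbb Z/n=C_n$ give compatible maps $S^1\to BC_n$. Set
$$\mathcal F(E)=\mathrm{hofib}\Big(\operatorname*{hocolim}_n E^{BC_n}\longrightarrow E^{S^1}\Big),$$
where the positive integers are ordered by divisibility. Define $\mathcal F_p(E)$ in the same way, using only the powers of a prime $p$.

**Main Theorem.** *There are homotopy equivalences*
$$\widetilde K^{fd}(\mathrm{nil}(*))\;\simeq\;\Omega N_+A^{fd}(*)\;\simeq\;\Omega^\infty\bigvee_{\mathbb N}\tau_{\ge1}\mathcal F(c).$$
*The second is an equivalence of infinite loop spaces. Moreover, $\mathcal F(c)\simeq\bigvee_p\mathcal F_p(c_p)$.*

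To pass to other spaces, fix $p$ and let $\mathcal W$ be the monoid of self-maps $z\mapsto az^{p^k}$ of the circle group $\mathbb T$, with $a\in\mathbb T$ and $k\ge0$. It acts on the right of the free loop space $LX$, hence diagonally on $LX\times\mathcal W$. It acts on the left of $\mathcal F_p(E)$ (Remark 3.4). Let $\mathcal E$ be the homotopy cofiber of $\tau_{\ge1}\mathcal F_p(c_p)\to\mathcal F_p(\mathbb S)$.

**Theorem A.** *Let $X$ be connected, with fundamental group $\pi$. After $p$-completion, the homotopy fiber of linearization $N_+A^{fd}(X)\to NK(\mathbb Z[\pi])$ is*
$$\bigvee_{\mathbb N}\Sigma\,\mathrm{hofib}\Big((LX\times\mathcal W)_+\wedge_{h\mathcal W}\mathcal F_p(\mathbb S)\longrightarrow (LB\pi\times\mathcal W)_+\wedge_{h\mathcal W}\mathcal E\Big).$$

We turn to homotopy groups. For $n=p^k>2$, choose a finite field $\mathbb F$ whose group of $p$-power roots of unity is $C_n$. Let $\kappa_q(n)$ be the kernel of the Harris–Segal split surjection [HS]
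$$\pi_q^s(BC_{n+})_{(p)}\longrightarrow K_q(\mathbb F)_{(p)}.$$
Put $\kappa_q(2)=\pi^s_q(\mathbb{RP}^\infty)\oplus\pi_qc_2$.

**Theorem B.** *For every prime $p$ and $q\ge2$ there is an exact sequence*
$$\bigoplus_{k\ge1}\kappa_{q+1}(p^k)\to\pi_{q+2}c_p\to\pi_q\mathcal F_p(c_p)\to\bigoplus_{k\ge1}\kappa_q(p^k)\to\pi_{q+1}c_p .$$

**Corollary C.** *For every connected $X$ and every $r\ge2$, the group $\pi_rN_\pm A^{fd}(X)$ is not finitely generated.*

**Corollary D.** *Let $p$ be odd and $r\le 2p^2-2p-4$. If $2a(p-1)\le r<2ap$ for some integer $a\ge1$, then $\pi_rN_+A^{fd}(*)_{(p)}$ is an $\mathbb F_p$-vector space of countably infinite dimension. Otherwise it is zero.*

In higher degrees the answer involves stable stems that are not known, and we do not determine the connecting maps in Theorem B.

*Remark.* The theorem of [KW] has been extended to stable categories and twisted endomorphisms; see [Sa] and [KK]. To my knowledge, the best earlier calculations of $\pi_rN_+A^{fd}(*)$ are those of Hesselholt [He] for $r\le3$, and of Grunewald, Klein and Macko [GKM] at odd $p$ for $r\le4p-7$. The latter paper shows that each nil-group is either zero or not finitely generated. Corollary C decides this alternative in all degrees $\ge2$.

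The idea of comparing $THH(\mathbb Z)$ with the image of $J$, given its trivial cyclotomic structure, is taken from Devalapurkar and Raksit [DR]. They work at odd primes, where their results determine the $K(1)$-localization of $N_+A^{fd}(*)$. We prove the comparison that we need by a different argument, which includes $p=2$.

## 2. Preliminaries

Fix a prime $p$. All limits and colimits are homotopy limits and colimits, and nil-terms are regarded as connective spectra. In §§2–4, spectra are implicitly $p$-completed unless we say otherwise. This includes wedges, smash products, $ku$ and $KU$. Put $J=L_{K(1)}\mathbb S$. Call $E$ *bounded above* if $\pi_i(E/p)=0$ for large $i$. Such spectra are $K(1)$-acyclic.

We use cyclotomic spectra as in [NS]. A bounded below cyclotomic spectrum $T$ has a Frobenius $\varphi_T:T\to T^{tC_p}$, there is an equivalence $T^{t\mathbb T}\simeq(T^{tC_p})^{h\mathbb T}$, and
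$$TC(T)=\mathrm{fib}(\varphi-\mathrm{can}:T^{h\mathbb T}\to T^{t\mathbb T}).$$
The functor $TC$ has a symmetric monoidal left adjoint $E\mapsto E^{\rm triv}$. It preserves colimits of connective objects [CMM, 2.7]. The map $\varphi_{\mathbb S}$ is an equivalence, by the theorems of Lin and Gunawardena. The fiber of $\varphi_{THH(\mathbb Z)}$ is bounded above [BM], [R].

Let $\rho:\mathbb T\to\mathbb T$ be the $p$-th power map. For a based finite $\mathbb T$-complex $Z$, let $Z_k$ be $Z$ with $\mathbb T$ acting through $\rho^k$, and let $\underline Z=\bigvee_{k\ge0}Z_k$. The identity maps $Z_k\to Z_{k+1}=Z_{k+1}^{C_p}$ form a Frobenius lift, and so make $\Sigma^\infty\underline Z$ cyclotomic. For $Z=\mathbb T_+$ we have $\underline Z=\mathcal W_+$. Define
$$N(T)=TC(T\wedge\mathcal W_+).$$

The reduced part of $THH(\mathbb S[t])$ is the suspension spectrum of the space of loops $z\mapsto az^n$ in $\mathbb T$, $n\ge1$, with its usual Frobenius lift [NS, IV.3]. For $p\nmid d$, composition with $z\mapsto z^d$ is a $p$-adic equivalence from $\mathcal W$ to the union of the components with $n=dp^k$. Hence, for a connective ring spectrum $A$,
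$$TC(A[t])\simeq TC(A)\vee\bigvee_{p\nmid d}N(THH(A)).\tag{1}$$

**Lemma 2.1.** *The fiber of $N_+A^{fd}(X)\to NK(\mathbb Z[\pi])$ is*
$$\bigvee_{p\nmid d}\mathrm{fib}\big(N(\Sigma^\infty LX_+)\to N(THH(\mathbb Z)\wedge LB\pi_+)\big).$$
*Before completion, $N_+A^{fd}(*)$ is $1$-connected and rationally trivial.*

*Proof.* Let $G$ be the loop group of $X$. By [H₊, 4.5], the nil-term is the complement of $K(\mathbb S[G])$ in $K(\mathbb S[G][t])$. The fiber of $K(A)\to K(\pi_0A)$ agrees with that of $TC(A)\to TC(\pi_0A)$ [DGM]. The first claim therefore follows from (1). The map $K(\mathbb S[t])\to K(\mathbb Z[t])$ is $2$-connected and a rational equivalence [W]. Since $NK(\mathbb Z)\simeq *$, the spectrum $N_+A^{fd}(*)$ is a retract of its fiber. □

Let $R$ be the $p$-completion of $\mathcal O=\mathbb Z_p[\zeta_{p^\infty}]$.

**Lemma 2.2.** (a) *The fiber $Q$ of $TC(\mathbb Z[t])\to L_{K(1)}TC(\mathbb Z[t])$ satisfies $\pi_i(Q/p)=0$ for $i\ge3$.*

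(b) *The fiber of $TC(R)\to L_{K(1)}TC(R)$ has no homotopy in degrees $\ge0$.*

*Proof.* We use two theorems.

- For a henselian pair $(A,I)$, the fiber of $K/p\to TC/p$ is the same for $A$ and $A/I$ [CMM, Theorem A].
- Let $A$ be a regular noetherian $\mathbb Z[1/p]$-algebra of finite dimension whose residue fields have virtual $p$-cohomological dimension at most $d$, where $d\ge1$. Then $K(A)/p\to L_{K(1)}K(A)/p$ is an isomorphism in degrees $\ge d-1$. This is the Lichtenbaum–Quillen theorem [RØ]; see also [CM].

For (a), let $A$ be the henselization of $\mathbb Z[t]$ along $(p)$. Consider, modulo $p$, the maps
$$TC(\mathbb Z[t])\simeq TC(A)\leftarrow K(A)\to K(A[1/p])\to L_{K(1)}K(A[1/p]).$$
The left arrow is an isomorphism in degrees $\ge1$ by [CMM, Theorem B], since $A/p=\mathbb F_p[t]$. The middle arrow has fiber $K(\mathbb F_p[t])/p\simeq H\mathbb F_p$. The right arrow is an isomorphism in degrees $\ge2$, since we may take $d=3$. Thus all three are $K(1)$-equivalences and are isomorphisms in degrees $\ge2$. This gives (a).

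For (b), use the same maps with $\mathcal O$ in place of $A$. The left arrow is an isomorphism in degrees $\ge0$, by comparison with $\mathbb F_p$. The fiber of the middle arrow is a colimit of copies of $H\mathbb F_p$ along multiplication by ramification indices, so it vanishes. For the right arrow we may take $d=1$. Thus the fiber in (b) has no mod $p$ homotopy in degrees $\ge0$. It is $p$-complete, so the claim follows. □

**Lemma 2.3.** *There is a commutative square of cyclotomic $E_\infty$-rings*
$$\begin{array}{ccc} j^{\rm triv}&\longrightarrow&THH(\mathbb Z)\\ \downarrow&&\downarrow\\ ku^{\rm triv}&\longrightarrow&THH(R).\end{array}$$
*Here $j$ is connective and has a map $j\to J$ with bounded above fiber, and $j\to ku$ lifts $J\to KU$. The resulting map*
$$ku\wedge N(THH(\mathbb Z))\to N(THH(R))$$
*is a $K(1)$-equivalence.*

*Proof.* By [BCM, Theorem 1.4], there is an $E_\infty$-map $KU\to L_{K(1)}K(\mathbb Z[\zeta_{p^\infty}])$ which induces
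$$L_{K(1)}(KU\wedge K(A))\simeq L_{K(1)}K(A[\zeta_{p^\infty}])$$
for every commutative ring $A$. Form the map of pullbacks
$$TC(\mathbb Z)\times_{L_{K(1)}TC(\mathbb Z)}J\longrightarrow TC(R)\times_{L_{K(1)}TC(R)}KU.$$
Let $j$ be the connective cover of the source. The fiber of $j\to J$ is bounded above by 2.2(a). By 2.2(b), the connective cover of the target is $ku$; surjectivity onto $\pi_0KU$ holds because the unit lifts. Adjunction gives the square.

Now let $A$ be the henselization used above. Both $A$ and $A[\zeta_{p^\infty}]$ are henselian along ideals with quotient $\mathbb F_p[t]$. For both rings the trace therefore has bounded above fiber. So $ku\wedge TC(\mathbb Z[t])\to TC(R[t])$ is a $K(1)$-equivalence. By (1), the map in the statement is a retract of this one. □

## 3. The affine line modulo finite sums

Homotopy fixed points do not commute with infinite wedges. We isolate the part of $N(T)$ that comes from this failure.

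For bounded below cyclotomic $T$, put
$$D(T;Z)=\mathrm{cofib}\Big(\bigvee_k(T\wedge Z_k)^{h\mathbb T}\to(T\wedge\underline Z)^{h\mathbb T}\Big).$$
Homotopy orbits commute with wedges, so $\mathrm{can}$ identifies $D(T;Z)$ with the corresponding cofiber of Tate constructions. Hence $\phi=\mathrm{can}^{-1}\varphi$ is a self-map of $D(T;Z)$. Define
$$N^\infty(T;Z)=\mathrm{fib}(\phi-1),\qquad N^\infty(T)=N^\infty(T;\mathbb T_+).$$
These constructions preserve cofiber sequences in each variable. There is a natural map $N(T)\to N^\infty(T)$.

**Lemma 3.1.** *If $\varphi_T$ is an equivalence, then so is $N(T)\to N^\infty(T)$. If $\varphi_T$ has bounded above fiber, then so does $N(T)\to N^\infty(T)$.*

*Proof.* Take $Z=\mathbb T_+$. The fiber in question is the fiber of
$$\varphi-\mathrm{can}:\bigvee_k(T\wedge Z_k)^{h\mathbb T}\to\bigvee_k(T\wedge Z_k)^{t\mathbb T}.$$
Filter it by using the summands of index $\le k$ in the source and $\le k+1$ in the target. This filtration is exhaustive. Its stage $k=-1$ is trivial, because $Z_0$ is free.

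The group $C_p$ acts trivially on the finite complex $Z_{k+1}$, so
$$(T\wedge Z_{k+1})^{t\mathbb T}\simeq(T^{tC_p}\wedge Z_k)^{h\mathbb T}.$$
The $k$-th filtration quotient is therefore
$$(\mathrm{fib}(\varphi_T)\wedge Z_k)^{h\mathbb T}\simeq\Sigma\,\mathrm{fib}(\varphi_T)^{hC_{p^k}}.$$
These quotients vanish in the first case, and are uniformly bounded above in the second. □

**Lemma 3.2.** *If $E$ is bounded above, then $\mathcal F_p(E)/p\simeq *$.*

*Proof.* Each homotopy group of $\mathcal F_p(E/p)$ depends on only finitely many Postnikov sections of $E/p$. It therefore suffices to note that $\mathrm{colim}_kH^*(BC_{p^k};M)\to H^*(S^1;M)$ is an isomorphism for every $\mathbb F_p$-vector space $M$. □

**Proposition 3.3.** *For bounded below $E$ there is a natural equivalence $N^\infty(E^{\rm triv})\simeq\Sigma\mathcal F_p(E)$.*

*Proof.* Put $Y_k=E\wedge(\mathbb T_+)_k$ and $Y=\bigvee_kY_k$. Since $Y_{k+1}=\rho^*Y_k$, pullback along $B\rho$ defines maps $\psi:Y_k^{h\mathbb T}\to Y_{k+1}^{h\mathbb T}$ and $\psi:Y^{h\mathbb T}\to Y^{h\mathbb T}$. They cover the shift map of $Y$, which we also call $\psi$. We have $\varphi=\mathrm{can}\circ\psi$, so $\phi$ is induced by $\psi$. Taking cofibers of $\psi-1$ in the sequence defining $D$ gives
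$$N^\infty(E^{\rm triv})\simeq\mathrm{fib}\Big(\operatorname*{colim}_kY_k^{h\mathbb T}\to\mathrm{cofib}(\psi-1:Y^{h\mathbb T}\to Y^{h\mathbb T})\Big).$$

We simplify the target by the argument of [BHM] and [NS, IV.3]. The skeleta of $B\mathbb T$ give a complete filtration of $Y^{h\mathbb T}$ with quotients $\Sigma^{-2i}Y$. On the $i$-th quotient, $\psi$ acts as $p^i$ times the shift. For $i>0$ the map $\psi-1$ is thus a $p$-adic equivalence there. So we may replace $Y^{h\mathbb T}$ by $Y$, and obtain
$$\mathrm{fib}\Big(\operatorname*{colim}_kY_k^{h\mathbb T}\to\operatorname*{colim}_kY_k\Big).\tag{2}$$

Finally, pull back the equivariant duality $\Sigma^\infty\mathbb T_+\simeq\Sigma F(\mathbb T_+,\mathbb S)$ along $\rho^k$. The homotopy orbit space of $\mathbb T/C_{p^k}$ is $BC_{p^k}$. Hence $Y_k^{h\mathbb T}\to Y_k$ becomes the suspension of $E^{BC_{p^k}}\to E^{S^1}$, and $\psi$ becomes inflation. So (2) is $\Sigma\mathcal F_p(E)$. □

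*Remark* 3.4. The identification of (2) with $\Sigma\mathcal F_p(E)$ holds for every $E$, without completion. For $Z=\mathbb T_+$, the wedge $\bigvee_k(T\wedge Z_k)^{h\mathbb T}$ is the colimit of $(T\wedge K_+)^{h\mathbb T}$ over the compact $\mathbb T$-invariant subspaces $K\subset\mathcal W$. Left multiplication by $\mathcal W$ preserves this family and commutes with the right action. It therefore acts on (2), which defines its action on $\mathcal F_p(E)$. The map $N\to N^\infty$ and the equivalence of 3.3 are equivariant.

## 4. The cyclotomic extension

In this section $T$ denotes either $ku^{\rm triv}$ or $THH(R)$. Both have torsion-free homotopy groups concentrated in even degrees. Let $\gamma\in ku^0(B\mathbb T)$ be the canonical line bundle. Write
$$x=\gamma-1=\beta v,$$
where $\beta$ is the Bott class and $v\in\pi_{-2}ku^{h\mathbb T}$ is the complex orientation. Put $V_T=\pi_0(T^{h\mathbb T})/p$.

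**Lemma 4.1.** (a) *The ring $V_T$ is a complete valuation ring of rank one, and $x$ is a nonzero element of its maximal ideal. The skeletal filtration defines the $x$-adic topology, and $\mathrm{can}^{-1}\varphi$ is the $p$-th power map.*

(b) *Let $\mathfrak m_T$ be the maximal ideal of the perfection $\bigcup_rV_T^{1/p^r}$. The map $ku^{\rm triv}\to THH(R)$ induces an isomorphism on $\mathfrak m_T/x\mathfrak m_T$.*

*Proof.* For $T=ku^{\rm triv}$ we have $V_T=\mathbb F_p[[x]]$ and $\varphi(\gamma)=\gamma^p$, so (a) is clear.

For $T=THH(R)$ we recall the following from [BMS, §6]. There is an isomorphism $\pi_0T^{h\mathbb T}\cong W(R^\flat)$, where $R^\flat$ is the $(\epsilon-1)$-adic completion of $\mathbb F_p[\epsilon^{1/p^\infty}]$ and $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$. The map $\mathrm{can}^{-1}\varphi$ is the Witt vector Frobenius. The map to $\pi_0T=R$ is Fontaine's map $\theta$, and the skeletal filtration is by powers of $\ker\theta$. Finally, $\varphi_T$ identifies $T$ with the connective cover of $T^{tC_p}$.

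It remains to locate the image $\lambda\in W(R^\flat)$ of $\gamma$. Since $\varphi(\lambda)=\lambda^p$, it is a Teichmüller element. Since $\theta(\lambda)=1$, it equals $[\epsilon^a]$ for some $a\in\mathbb Z_p$.

The Euler class $v(1+\gamma+\dots+\gamma^{p-1})$ of $\gamma^p$ vanishes over $BC_p$, and $v$ is a unit in $\pi_*T^{tC_p}$. Thus $1+\lambda+\dots+\lambda^{p-1}=0$ in $\pi_0T^{tC_p}\cong R$. This forces $a\ne0$. Hence $x\mapsto\epsilon^a-1$ embeds the perfection of $\mathbb F_p[[x]]$ as a dense valued subring of $R^\flat$. Both assertions follow. □

**Proposition 4.2.** *The map $N^\infty(ku^{\rm triv})\to N^\infty(THH(R))$ is an equivalence.*

*Proof.* We compute both sides modulo $p$, using the cofiber sequence $\mathbb T_+\to S^0\to S^{\mathbb C}$.

First take $Z=S^0$. The homotopy fixed point spectral sequence for $(T\wedge\underline Z)/p$ collapses. Its abutment is even, and in degree zero consists of the sequences $(y_k)$ in $V_T$ that tend to zero. Thus $D(T;S^0)/p$ is even, and its $\pi_0$ is
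$$\mathcal G=\{\text{null sequences in }V_T\}\big/\{\text{finitely supported sequences}\}.$$
Multiplication by $x=\beta v$ is bijective on $\mathcal G$. Also $v$ acts invertibly on $D$, which is a $T^{t\mathbb T}$-module. So $\beta$ acts invertibly. The map $\phi$ is $ku$-linear, and on $\mathcal G$ it is given by
$$\phi(y)_k=y_{k-1}^p.$$

The map $1-\phi$ is onto $\mathcal G$. Indeed, represent a given class by a null sequence $(z_k)$ in $xV_T$. Put $y_0=z_0$ and $y_k=z_k+y_{k-1}^p$. Then $(y_k)$ is a null sequence and is a preimage.

The kernel of $1-\phi$ consists of the classes with $y_k=y_{k-1}^p$ for large $k$. Such a class has the form $y_k=y^{p^k}$, $k\gg0$, for a unique $y\in\mathfrak m_T$, and every $y\in\mathfrak m_T$ occurs. Consequently
$$\pi_*\big(N^\infty(T;S^0)/p\big)\cong\mathfrak m_T[\beta^{\pm1}].$$

Next take $Z=S^{\mathbb C}$. Choose a Thom class $\tau_0\in\pi_2(ku\wedge S^{\mathbb C})^{h\mathbb T}$ for which $S^0\to S^{\mathbb C}$ sends $1$ to $v\tau_0$. Let $\tau_k$ be its pullback along $\rho^k$. These classes identify $T\wedge Z_k$ with $\Sigma^2T$ equivariantly, and $\varphi(\tau_k)=\mathrm{can}(\tau_{k+1})$. The preceding calculation therefore applies to sequences $(y_k\tau_k)$. It gives another copy of $\mathfrak m_T[\beta^{\pm1}]$.

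In the $k$-th summand, the inclusion $S^0\to S^{\mathbb C}$ sends $\beta$ to $(\gamma^{p^k}-1)\tau_k$. Modulo $p$ this is $x^{p^k}\tau_k$. So the induced map between the two copies of $\mathfrak m_T$ is multiplication by $x$, which is injective. It follows that $N^\infty(T)/p$ has homotopy $\mathfrak m_T/x\mathfrak m_T$ in each odd degree and zero in each even degree, naturally in $T$. Now apply 4.1(b). □

**The linear term.** We now descend from $R$ to $\mathbb Z$.

**Proposition 4.3.** *The map $N(\mathbb S)\to L_{K(1)}N(THH(\mathbb Z))$ is equivalent to the map $\Sigma\mathcal F_p(\mathbb S)\to\Sigma\mathcal F_p(J)$ induced by the unit. The equivalence respects the actions of $\mathcal W$.*

*Proof.* Lemma 2.3 gives a commutative square
$$\begin{array}{ccc} ku\wedge N^\infty(j^{\rm triv})&\longrightarrow&ku\wedge N^\infty(THH(\mathbb Z))\\ \downarrow&&\downarrow\\ N^\infty(ku^{\rm triv})&\longrightarrow&N^\infty(THH(R)).\end{array}$$
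The bottom map is an equivalence by 4.2. The right map is a $K(1)$-equivalence by 2.3 and 3.1.

By 3.2 and 3.3, the left map is the suspension of $ku\wedge\mathcal F_p(J)\to\mathcal F_p(KU)$. This is a $K(1)$-equivalence, because the suspension spectra of $S^1$ and $BC_{p^k}$ are $K(1)$-locally dualizable. So the top map is a $K(1)$-equivalence. By the Künneth formula, the same is true of $N^\infty(j^{\rm triv})\to N^\infty(THH(\mathbb Z))$.

We have obtained $K(1)$-equivalences
$$\Sigma\mathcal F_p(J)\simeq N^\infty(j^{\rm triv})\longrightarrow N^\infty(THH(\mathbb Z))\longleftarrow N(THH(\mathbb Z)).$$
They are compatible with the maps from $N(\mathbb S)\simeq N^\infty(\mathbb S)\simeq\Sigma\mathcal F_p(\mathbb S)$, and they are equivariant by 3.4. The spectrum $\mathcal F_p(J)$ is a $p$-completed colimit of $K(1)$-local spectra, so it is $K(1)$-local [Bo]. This proves the claim. □

## 5. Proof of the main theorem

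Completion is no longer implicit, although $N(T)$ and $J$ still denote $p$-complete spectra. Let $\bar c$ be the fiber of $\mathbb S^\wedge_p\to J$, so that $c_p=\tau_{\ge2}\bar c$. For a spectrum $E$, put $E\langle0\rangle=E$ and
$$E\langle k\rangle=\mathrm{cofib}\big(E^{BC_{p^{k-1}}}\to E^{BC_{p^k}}\big),\qquad k\ge1.$$
Let $U=\mathbb Z_p^\times$ and $U_k=1+p^k\mathbb Z_p$. Write $K^\vee_*E=\pi_*L_{K(1)}(KU\wedge E)$. We use the descent spectral sequence
$$H^s(U;K^\vee_tE)\Longrightarrow\pi_{t-s}L_{K(1)}E.\tag{3}$$

**Lemma 5.1.** *Let $n=p^k>1$.*

(a) *The norm induces a $p$-adic equivalence $\Sigma^\infty BC_{n+}\to\mathbb S^\wedge_p\langle k\rangle$.*

(b) *If $n>2$ and $m\ge1$, then $\pi_{2m-1}J\langle k\rangle\cong\mathbb Z_p/nm$ and $\pi_{2m}J\langle k\rangle=0$. If $n=2$, the norm restricted to a point of $BC_2$ induces an equivalence $J\simeq J\langle1\rangle$.*

(c) *For $q\ge1$, the group $\pi_q\mathcal F_p(c_p)$ is $p$-power torsion.*

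*Proof.* The cofiber of the norm is $\mathbb S^{tC_n}\simeq(\mathbb S^{tC_p})^{hC_{n/p}}\simeq(\mathbb S^\wedge_p)^{BC_{n/p}}$ [NS, II.4.1], and inflation is a section. This gives (a).

By dualizability and Atiyah's theorem, $K_*^\vee(J^{BC_n})$ is even, and in degree zero it is free on the characters of $C_n$. So $K_0^\vee J\langle k\rangle$ is free on the faithful characters; as a $U$-module it is $\mathbb Z_p[U/U_k]$. If $n>2$, then $U_k$ is topologically generated by $1+n$, and $(1+n)^m-1$ has the same valuation as $nm$. Thus (3) and Shapiro's lemma give (b). If $n=2$, the norm of a point is the regular representation, which generates $K_0^\vee J\langle1\rangle\cong\mathbb Z_2$.

By (a) and (b), the groups $\pi_q(\bar c^{\,BC_n})$ are finite $p$-groups for $q\ge1$. The map $c_p^{BC_n}\to\bar c^{\,BC_n}$ is injective on $\pi_1$ and bijective in higher degrees. This gives (c). □

We can now prove the Main Theorem. For a spectrum $E$, let
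$$E_{\rm tor}=\mathrm{fib}(E\to E[1/p])=\operatorname*{colim}_r\Sigma^{-1}E/p^r.$$
This functor preserves wedges and depends only on the $p$-completion of $E$.

Let $M$ be the fiber of $N(\mathbb S)\to N(THH(\mathbb Z))$. By 2.1,
$$N_+A^{fd}(*)_{(p)}\simeq\bigvee_{p\nmid d}M_{\rm tor},\tag{4}$$
and $M_{\rm tor}$ is $1$-connected.

By 4.3 and 3.2, the fiber of $N(\mathbb S)\to L_{K(1)}N(THH(\mathbb Z))$ is the $p$-completion of $\Sigma\mathcal F_p(c_p)$. Hence there is a fiber sequence
$$M_{\rm tor}\to\Sigma\mathcal F_p(c_p)_{\rm tor}\to Q'_{\rm tor},$$
where $Q'$ is the fiber of the $K(1)$-localization map of $N(THH(\mathbb Z))$. By (1), $Q'$ is a retract of the spectrum $Q$ of 2.2(a). So $\pi_iQ'_{\rm tor}=0$ for $i\ge2$, and the first map is an isomorphism in degrees $\ge2$. By 5.1(c), the map $\mathcal F_p(c_p)_{\rm tor}\to\mathcal F_p(c_p)$ is an isomorphism in degrees $\ge1$. Therefore
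$$M_{\rm tor}\simeq\Sigma\,\tau_{\ge1}\mathcal F_p(c_p).\tag{5}$$

It remains to assemble the primes. Inflation identifies $c_p^{BC_n}$ with $c_p^{BC_{p^k}}$, where $p^k$ is the $p$-part of $n$. For fixed $n$ this is just $c_p$ for almost all $p$. Since $c\simeq\bigvee_pc_p\simeq\prod_pc_p$, we get $c^{BC_n}\simeq\bigvee_pc_p^{BC_n}$, and so $\mathcal F(c)\simeq\bigvee_p\mathcal F_p(c_p)$.

The spectrum $N_+A^{fd}(*)$ is rationally trivial, so it is also the wedge of its $p$-localizations. Each index set in (4) is countably infinite. Thus (4) and (5) give the second equivalence of the Main Theorem. The first is [KW]. □

*Proof of Theorem A.* A right $\mathcal W$-space $B$ has a $\mathbb T$-action and a Frobenius lift, so $\Sigma^\infty B_+$ is cyclotomic. This description of Frobenius lifts goes back to Goodwillie; see [Mc].

For connective $T$, the functor $B\mapsto TC(T\wedge B_+)$ preserves colimits after $p$-completion. It sends the free object $\mathcal W$ to $N(T)$. The bar resolution of $B$ therefore gives a natural $p$-adic equivalence
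$$B_+\wedge_{h\mathcal W}N(T)\simeq TC(T\wedge B_+).$$
Apply this to the two terms in 2.1, with $B=LX\times\mathcal W$ and $B=LB\pi\times\mathcal W$.

By 4.3, the equivalence (5) is $\mathcal W$-equivariant and compatible with the maps to $N(\mathbb S)\simeq\Sigma\mathcal F_p(\mathbb S)^\wedge_p$. Taking cofibers identifies $N(THH(\mathbb Z))$ with the $p$-completion of $\Sigma\mathcal E$. The stated formula follows. □

## 6. Homotopy groups

In this section homotopy groups are stable, and they are localized at $p$ once a prime is specified. For $n=p^k$ and $q\ge1$, Lemma 5.1(a) and the unit of $J$ give
$$e_k:\pi_q(BC_{n+})\longrightarrow\pi_qJ\langle k\rangle.$$

**Lemma 6.1.** *For $q\ge2$ and $k\ge0$, the map $e_k$ is split surjective. For $k\ge1$ its kernel is isomorphic to $\kappa_q(p^k)$.*

*Proof.* For $k=0$ this is the classical splitting of $\pi_q\mathbb S\to\pi_qJ$. The case $n=2$ follows from it and 5.1(b).

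Let $n>2$. It suffices to show that $e_k$ agrees with the Harris–Segal map up to an isomorphism of targets. Both targets vanish for even $q$, so let $q=2m-1$.

The group $K_0^\vee(BC_{n+})$ consists of the $\mathbb Z_p$-valued functions $f$ on the characters of $C_n$. The norm is adjoint to the transfer for the diagonal $C_n\subset C_n\times C_n$, followed by the collapse to $S^0$. The trivial representation of the diagonal induces up to $\sum_\chi\chi\otimes\chi^{-1}$. Hence the norm sends $f$ to $\sum_\chi f(\chi)\chi^{-1}$. So the map to $K_0^\vee J\langle k\rangle$ is onto, and its kernel consists of the functions vanishing on all faithful characters.

By Quillen's theorem, $K(\mathbb F)^\wedge_p$ is the connective cover of $(KU^\wedge_p)^{hU_k}$, and the composite $BC_{n+}\to K(\mathbb F)\to KU^\wedge_p$ is a faithful character $\chi$. Thus the Harris–Segal map sends $f$ to the function $u\mapsto f(\chi^u)$ on $U/U_k$. This is onto and has the same kernel.

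By (3), $\pi_{2m-1}$ of either target is $H^1(U;K^\vee_{2m})$ of that target. Naturality of (3) now identifies the two maps. □

*Proof of Theorem B.* Let $q\ge2$. By 5.1(a),
$$\pi_q\big((\mathbb S^\wedge_p)^{BC_{p^k}}\big)=\bigoplus_{i\le k}\pi_q(BC_{p^i+}).$$
Choose sections $s_i$ of the maps $e_i$. Since $e_k$ factors through $\pi_*(J^{BC_{p^k}})$, Lemma 6.1 gives short exact sequences
$$0\to\pi_q(J^{BC_{p^{k-1}}})\to\pi_q(J^{BC_{p^k}})\to\pi_qJ\langle k\rangle\to0.$$
By induction, $\bigoplus_{i\le k}\mathrm{im}(s_i)$ maps isomorphically onto $\pi_q(J^{BC_{p^k}})$. It follows that
$$\pi_q(c_p^{BC_{p^k}})\cong\pi_q(\bar c^{\,BC_{p^k}})\cong\bigoplus_{i\le k}\mathrm{coker}(s_i)\cong\pi_qc_p\oplus\bigoplus_{1\le i\le k}\kappa_q(p^i),$$
compatibly in $k$. Cancel the common summand $c_p$ in the source and target of the map defining $\mathcal F_p(c_p)$. The target becomes $\Sigma^{-1}c_p$, and the long exact homotopy sequence is the one asserted. □

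To estimate the groups $\kappa_q$, let $P=\Sigma^\infty\mathbb{CP}^\infty_+$ and let $P_n$ be the Thom spectrum of $\gamma^{\otimes n}$. There is a cofiber sequence
$$\Sigma^\infty BC_{n+}\to P\to P_n,\tag{6}$$
whose second map is multiplication by $n$ on $H_{2m}$ for $m\ge1$. The Hurewicz image in $H_{2m}(P)$ has index $m!$ [Mo].

**Lemma 6.2.** *Fix $q\ge2$ and put $m=\lceil q/2\rceil$. For all large $k$, the order of $\kappa_q(p^k)$ is at least the order of $\pi_{2m-1}(P)_{(p)}$.*

*Proof.* Put $n=p^k$. We make two observations.

First, $\mathrm{colim}_kP_{p^k}$ is $p$-locally a rational spectrum with even homotopy. The groups $\pi_{2m\pm1}P$ are finite, so they map to zero in $\pi_{2m\pm1}P_n$ for large $k$.

Second, oriented $p$-local stable spherical fibrations over $\mathbb{CP}^{m+1}$ form a finite $p$-group. The map classifying $\gamma^{\otimes p}$ acts nilpotently on this group, since it multiplies $H^{2i}$ by $p^i$. So for large $k$, $P_n$ agrees with $\Sigma^2P$ in the degrees that concern us.

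By (6), $\pi_{2m}(BC_{n+})=\kappa_{2m}(n)$ then contains $\pi_{2m+1}P_n\cong\pi_{2m-1}P$.

Also, $\pi_{2m-1}(BC_{n+})$ surjects onto $\pi_{2m-1}P$. The kernel is the cokernel of $\pi_{2m}P\to\pi_{2m}P_n$. By the Hurewicz map, its order is at least the $p$-part of $n\cdot m!/(m-1)!=nm$. That is the order of the target of $e_k$, so the bound for $\kappa_{2m-1}(n)$ follows. □

**Lemma 6.3.** *The integral group $\pi_{2m-1}P$ is nonzero for every $m\ge1$.*

*Proof.* For $m=1$ it contains $\eta$. For even $m$ it contains the $3$-primary class $\alpha_{m/2}$. For $m=3$ it is $\pi_5^s(\mathbb{CP}^\infty)\cong\mathbb Z/2$ [Mo].

For odd $m\ge5$ we work at $3$, with $\bar P=\Sigma^\infty\mathbb{CP}^\infty$. The Atiyah–Hirzebruch spectral sequence for $\pi_*\bar P$ has two groups $\mathbb Z/3$ in total degree $9$, and only $H_{10}$ in total degree $10$. The Hurewicz index is the $3$-part of $5!$. So $\pi_9\bar P\cong\mathbb Z/3$ and $\pi_{10}\bar P\cong\mathbb Z_{(3)}$. Hence $\pi_{10}(\bar P/3)$ has order $9$.

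In even degrees $\le8$, $\pi_*(\mathbb S/3)$ is spanned by $1,v_1,v_1^2$, and it injects into $\pi_*(ku/3)$. The Atiyah–Hirzebruch spectral sequence for $ku_*(\bar P/3)$ collapses. Comparing the two spectral sequences shows that $\pi_{10}(\bar P/3)$ injects into $ku_{10}(\bar P/3)\subset KU_{10}(\bar P/3)$.

The Adams self-map of $\mathbb S/3$ has degree $4$ and is a $KU$-equivalence. Therefore the image of $\pi_{2m}(\bar P/3)$ in $KU_{2m}(\bar P/3)$ has dimension at least $2$ for every odd $m\ge5$. Reductions of integral classes span at most one dimension of this image, because $\pi_{2m}\bar P$ has rank one and $KU_{2m}\bar P$ is torsion-free. So some class has nonzero Bockstein in $\pi_{2m-1}\bar P$. □

*Proof of Corollary C.* The nil-term of a point is a retract of that of $X$. By the Main Theorem it suffices to show that $\pi_rN_+A^{fd}(*)\neq0$. For $r=2$ this is known [He].

For $r\ge3$ put $q=r-1$. By 6.2 and 6.3, there is a prime $p$ such that $\kappa_q(p^k)\ne0$ for all large $k$. Since $\pi_{q+1}c_p$ is finite, Theorem B shows that $\pi_q\mathcal F_p(c_p)$ is infinite. □

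*Proof of Corollary D.* For $r\le2$ the group vanishes [He]. Otherwise put $q=r-1$ and $m=\lfloor r/2\rfloor\le p^2-p-2$. The first homotopy group of $c_p$ lies in degree $2p^2-2p-2$ [Ra]. So Theorem B gives
$$\pi_q\mathcal F_p(c_p)\cong\bigoplus_{k\ge1}\kappa_q(p^k).$$
Put $\delta=\lfloor m/(p-1)\rfloor-\lfloor m/p\rfloor$. In our range $\delta$ is $0$ or $1$. It is $1$ exactly when $2a(p-1)\le r<2ap$ for some $a$. By 6.2, it suffices to prove that $|\pi_{2m-1}P|=p^\delta$ and that $|\kappa_q(n)|\le p^\delta$ for every $n=p^k>1$.

Let $h_i$ be the index of the $p$-local Hurewicz image in $H_{2i}(P_n)$. Multiply the $K$-theory Thom class by $\gamma$. Its Chern character is $(e^{(n+1)y}-e^y)/ny$ times the ordinary Thom class, where $y=c_1(\gamma)$. On a generator of $H_{2i}(P_n)$ it takes the value
$$\frac{(1+n)^i-1}{n\cdot i!},$$
which has the same valuation as $1/(i-1)!$. The Chern character is integral on spherical classes. Hence the $p$-part of $(i-1)!$ divides $h_i$.

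The stable stems in degrees $1,\dots,2m$ are $\mathbb Z/p$ in the degrees $2a(p-1)-1$, and zero otherwise [Ra]. Let $E$ be $P$ or $\Sigma^{-2}P_n$. In this range, all differentials in the Atiyah–Hirzebruch spectral sequence for $\pi_*E$ start on the bottom row. So the even homotopy groups of $E$ are torsion-free through degree $2m$, and
$$|\pi_{2m-1}E|=p^{\lfloor m/(p-1)\rfloor}\big/\big(\text{Hurewicz index in }H_{2m}E\big).$$
The $p$-part of $m!$ is $p^{\lfloor m/p\rfloor}$. Thus $|\pi_{2m-1}P|=p^\delta$ and $|\pi_{2m+1}P_n|\le p^\delta$. Moreover, $\pi_{2m}P\to\pi_{2m}P_n$ is injective. Its cokernel has order the $p$-part of $n\cdot m!/h_m$, which is at most $|\mathbb Z_p/nm|$.

Now (6) gives
$$|\pi_{2m}(BC_{n+})|\le p^\delta,\qquad|\pi_{2m-1}(BC_{n+})|\le p^\delta\,|\mathbb Z_p/nm|.$$
By 5.1(b) and 6.1, $|\kappa_q(n)|\le p^\delta$, as required. □

## References

[BCM] B. Bhatt, D. Clausen, A. Mathew, *Remarks on $K(1)$-local $K$-theory*, Selecta Math. 26 (2020).

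[BHM] M. Bökstedt, W.-C. Hsiang, I. Madsen, *The cyclotomic trace and algebraic $K$-theory of spaces*, Invent. Math. 111 (1993).

[BM] M. Bökstedt, I. Madsen, *Topological cyclic homology of the integers*, Astérisque 226 (1994).

[BMS] B. Bhatt, M. Morrow, P. Scholze, *Topological Hochschild homology and integral $p$-adic Hodge theory*, Publ. Math. IHÉS 129 (2019).

[Bo] A. K. Bousfield, *The localization of spectra with respect to homology*, Topology 18 (1979).

[CM] D. Clausen, A. Mathew, *Hyperdescent and étale $K$-theory*, Invent. Math. 225 (2021).

[CMM] D. Clausen, A. Mathew, M. Morrow, *$K$-theory and topological cyclic homology of henselian pairs*, J. Amer. Math. Soc. 34 (2021); numbering as in arXiv:1803.10897.

[DGM] B. Dundas, T. Goodwillie, R. McCarthy, *The local structure of algebraic $K$-theory*, Springer, 2013.

[DR] S. Devalapurkar, A. Raksit, *$THH(\mathbb Z)$ and the image of $J$*, arXiv:2505.02218.

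[GKM] J. Grunewald, J. R. Klein, T. Macko, *Operations on the $A$-theoretic nil-terms*, J. Topol. 1 (2008).

[H₊] T. Hüttemann, J. R. Klein, W. Vogell, F. Waldhausen, B. Williams, *The "fundamental theorem" for the algebraic $K$-theory of spaces. I*, J. Pure Appl. Algebra 160 (2001).

[He] L. Hesselholt, *On the Whitehead spectrum of the circle*, arXiv:0710.2823.

[HS] B. Harris, G. Segal, *$K_i$ groups of rings of algebraic integers*, Ann. of Math. 101 (1975).

[KK] D. Kirstein, C. Kremer, *A twisted Bass–Heller–Swan decomposition for localising invariants*, arXiv:2410.22877.

[KW] J. R. Klein, E. B. Williams, *The "fundamental theorem" for the algebraic $K$-theory of spaces. III. The nil-term*, arXiv:0705.0930.

[Mc] J. McCandless, *On curves in $K$-theory and TR*, arXiv:2102.08281.

[Mo] R. Mosher, *Some stable homotopy of complex projective space*, Topology 7 (1968).

[NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).

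[R] J. Rognes, *Topological cyclic homology of the integers at two*, J. Pure Appl. Algebra 134 (1999).

[Ra] D. Ravenel, *Complex cobordism and stable homotopy groups of spheres*, Academic Press, 1986.

[RØ] A. Rosenschon, P. A. Østvær, *Descent for $K$-theories*, J. Pure Appl. Algebra 206 (2006).

[Sa] V. Saunier, *The fundamental theorem of localizing invariants*, Ann. $K$-Theory 8 (2023).

[W] F. Waldhausen, *Algebraic $K$-theory of topological spaces. I*, Proc. Sympos. Pure Math. 32 (1978).
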